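# A short proof of the Braides–Dal Maso theorems on Γ-limits of non-local functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Dal Maso proved that Γ-limits of the Dirichlet integral plus quadratic double integrals of bounded mass are represented on all of $H^1_0(\Omega)$ by finite measures. They also proved that integral representation fails for exponents $p\ne2$ with $1<p\le d$. We give short proofs of both results. The first proof does not use the Beurling–Deny formula and gives the optimal bound on the mass of the limit measures. The second reduces to the equation $1+3^q=2\cdot2^q$.

## 1. Results

Let $\Omega\subset\mathbb R^d$ be a non-empty bounded open set, let $\Delta$ be the diagonal of $\Omega\times\Omega$, and put $D(u)=\int_\Omega|\nabla u|^2dx$. All measures are positive Borel measures. A set is *polar* if it has zero capacity, and $\tilde u$ denotes the precise representative of $u\in H^1_0(\Omega)$.

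A measure on $\Omega$ is *admissible* if it vanishes on Borel polar sets. A measure on $\Omega\times\Omega$ is admissible if both its marginals are. For example, $a(x,y)\,dx\,dy$ is admissible whenever $0\le a\in L^1(\Omega\times\Omega)$.

**Theorem 1.** *Let $\mu_k$ be admissible measures with $\mu_k(\Omega\times\Omega)\le M$. Suppose that*
$$F_k(u)=D(u)+\int_{\Omega\times\Omega}|\tilde u(x)-\tilde u(y)|^2d\mu_k$$
*Γ-converges to $F$ in the weak topology of $H^1_0(\Omega)$. Then there are admissible measures $\mu$ on $\Omega\times\Omega$ and $\nu$ on $\Omega$, with $\mu$ symmetric and $\mu(\Delta)=0$, such that*
$$F(u)=D(u)+\int_{\Omega\times\Omega}|\tilde u(x)-\tilde u(y)|^2d\mu+\int_\Omega\tilde u^2d\nu\qquad\text{for all }u\in H^1_0(\Omega),\tag{1}$$
$$\mu(\Omega\times\Omega)+\nu(\Omega)\le M.\tag{2}$$
*These measures are uniquely determined by the values of $F$ on $C_c^\infty(\Omega)$. Moreover, $\nu=0$ if for every $\varepsilon>0$ there is a compact $K\subset\Omega$ with*
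$$\sup_k\mu_k\big((\Omega\times\Omega)\setminus(K\times K)\big)\le\varepsilon.\tag{3}$$

By a *two-point functional* we mean a finite sum of functionals on $C_c^\infty(\Omega)$ of the form
$$u\mapsto\int_{\Omega\times\Omega}f\big(x,y,u(x),u(y),\nabla u(x),\nabla u(y)\big)\,d\rho(x,y).\tag{4}$$
The only requirement on the function $f$ and the measure $\rho$ is that the integrand be $\rho$-integrable for every $u$. Single integrals are included, by taking $\rho$ concentrated on $\Delta$.

**Theorem 2.** *Let $1<p\le d$, and let $B_k\subset\Omega$ be balls with a common centre $x_0$ and radii tending to $0$. The functionals*
$$E_k(u)=\int_\Omega|\nabla u|^pdx+\frac1{|B_k|}\int_{B_k}\int_\Omega|u(x)-u(y)|^pdx\,dy$$
*Γ-converge in the weak topology of $W^{1,p}_0(\Omega)$ to*
$$E(u)=\int_\Omega|\nabla u|^pdx+V(u),\qquad V(u)=\min_{t\in\mathbb R}\int_\Omega|u-t|^pdx.$$
*The restriction of $E$ to $C_c^\infty(\Omega)$ is a two-point functional if and only if $p=2$.*

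### Previous work

Apart from the two improvements stated below, both theorems are due to Braides and Dal Maso [BDM]. See Theorem 2.4, Corollary 2.8, Remark 2.9, Theorem 3.3 and Corollary 3.10 of the arXiv version. I know of no proofs simpler than theirs in the literature. The Dirichlet-form approach to such limits goes back to Mosco [M]. The counterexamples in [KZ, B] concern a different question, the relaxation of non-convex double integrals.

The proof of Theorem 1 in [BDM] has four stages:

1. It shows that $F$ is a Dirichlet form with core $C_c^\infty(\Omega)$ and invokes the Beurling–Deny formula.
2. It identifies the diffusion part using oscillating test functions.
3. It proves $\nu(\Omega)\le M$ and $\mu(\Omega\times\Omega)\le2dM$. The latter bound, which the authors call the main effort, comes from averaging over a two-parameter family of checkerboards.
4. It proves admissibility and extends the formula to $H^1_0(\Omega)$.

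For Theorem 2, [BDM] excludes representations $V(u)=\int f(u(x),u(y))\,d\mu+\int g(u)\,d\nu$ with $f,g$ continuous and $\mu,\nu$ finite. It does so by deriving and solving a functional equation.

### What is new

For Theorem 1 we subtract $D$ at the outset. The key observation is that $F-D$ is a *bounded* form on $L^2(m)$, where $m$ is the marginal of a weak\* limit of the symmetrized $\mu_k$. It can therefore be evaluated on indicator functions. Each finite partition then gives a non-negative matrix whose entries sum to at most $M$, and a limit of these matrices is the required measure. This replaces stages 1–3. One closure argument then gives both parts of stage 4.

The bound (2) is new. It is optimal, since a constant sequence $\mu_k=a\,dx\,dy$ of mass $M$ gives equality.

For Theorem 2 we test a single identity satisfied by all two-point functionals. This needs no continuity or finiteness assumptions, and it allows integrands that depend on position and gradients.

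## 2. Standard facts

Besides basic measure theory and Rellich's theorem, we use the following textbook facts.

**Γ-convergence** [DM, Propositions 6.8 and 8.10, Theorem 11.10]. For the equicoercive sequences above, Γ-convergence means two things: $F(u)\le\liminf F_k(u_k)$ whenever $u_k\rightharpoonup u$, and each $u$ has a *recovery sequence* $u_k\rightharpoonup u$ with $F_k(u_k)\to F(u)$. A Γ-limit is lower semicontinuous. A Γ-limit of $[0,\infty]$-valued quadratic forms is again such a form.

**Composition** [HKM, Chapter 1]. Let $\Psi$ be either a truncation $T_L(t)=\max(-L,\min(t,L))$ or a fold $t\mapsto|t+c|-|c|$. Then $u\mapsto\Psi(u)$ maps $H^1_0(\Omega)$ continuously to itself, and $D(\Psi(u))\le D(u)$, with equality for folds. Also $T_Lu\to u$ in $H^1_0$ as $L\to\infty$.

**Capacity** [HKM, Chapters 2 and 4].

- Outside a polar set, $\widetilde{\Psi(u)}=\Psi(\tilde u)$.
- If $u_n\to u$ in $H^1_0$, then a subsequence of $\tilde u_n$ converges to $\tilde u$ outside a Borel polar set.
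- If $K\subset\Omega$ is compact and polar, there are $w_j\in C_c^\infty(\Omega)$ with $0\le w_j\le1$, $w_j=1$ on $K$, and $w_j\to0$ in $H^1_0$.
- If $1<p\le d$, then $C_c^\infty(\Omega\setminus\{x_0\})$ is dense in $W^{1,p}_0(\Omega)$.

We use the same letter for a quadratic form and its symmetric bilinear form. If $G$ is a finite non-negative quadratic form, then $\sqrt G$ is a seminorm.

## 3. A lemma

Let $X$ be a compact metric space. For a finite measure $\sigma$ on $X\times X$, write
$$Q_\sigma(f)=\int_{X\times X}|f(x)-f(y)|^2d\sigma.$$

**Lemma 3.** *Let $\sigma$ be finite and symmetric, with marginal $m$. Let $\mathcal A$ be a dense linear subspace of $C(X)$ closed under $f\mapsto|f|$. Let $G$ be a quadratic form on $\mathcal A$ such that*
$$0\le G(f)\le Q_\sigma(f)\quad\text{and}\quad G(|f|)\le G(f)\qquad\text{for all }f\in\mathcal A.\tag{5}$$
*Then $G=Q_\lambda$ on $\mathcal A$ for some symmetric measure $\lambda$ with the same marginal $m$.*

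*Proof.* We have $Q_\sigma(f)\le4\int f^2dm$, and $\mathcal A$ is dense in $L^2(m)$. So $G$ extends to a continuous quadratic form on $L^2(m)$, and (5) persists by continuity. In particular $G(1)=0$, so $G(f,1)=0$ for all $f$ by Cauchy–Schwarz.

Partition $X$ into finitely many non-empty Borel sets $A_i$ of diameter at most $1/n$, and define the symmetric matrix
$$c_{ij}=m(A_i)\,\delta_{ij}-\tfrac12G(1_{A_i},1_{A_j}).$$
It has three properties.

- For $i\ne j$ we have $c_{ij}\ge0$, because $G(1_{A_i}+1_{A_j})\le G(1_{A_i}-1_{A_j})$ by (5).
- We have $c_{ii}\ge0$, because $G(1_{A_i})\le Q_\sigma(1_{A_i})=2\sigma(A_i\times A_i^c)\le2m(A_i)$.
- We have $\sum_jc_{ij}=m(A_i)$, because $G(1_{A_i},1)=0$.

Choose $x_i\in A_i$. Then $\lambda_n=\sum_{i,j}c_{ij}\,\delta_{(x_i,x_j)}$ is a positive symmetric measure of mass $m(X)$. For $f\in C(X)$ put $f_n=\sum_if(x_i)1_{A_i}$. The row sums give
$$\int f(x)\,d\lambda_n(x,y)=\int f_n\,dm$$
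and
$$Q_{\lambda_n}(f)=2\sum_im(A_i)f(x_i)^2-2\sum_{i,j}c_{ij}f(x_i)f(x_j)=G(f_n).$$
Since $f_n\to f$ uniformly, any weak\* limit $\lambda$ of a subsequence of $\lambda_n$ has marginal $m$ and satisfies $Q_\lambda(f)=G(f)$. ∎

Reading the signs of off-diagonal entries from a contraction property is the idea behind Beurling and Deny's treatment of finite sets [BD]. Here the comparison with $Q_\sigma$ also controls the diagonal entries, and hence the mass.

## 4. Proof of Theorem 1

Let $X=\Omega\cup\{\infty\}$ be the one-point compactification of $\Omega$, which is metrizable. Extend functions on $\Omega$ by $0$ at $\infty$. Symmetrizing $\mu_k$ affects neither $F_k$ nor the hypotheses. After doing so and passing to a subsequence, we may assume that $\mu_k$ converges weakly\* on $X\times X$ to a symmetric measure $\sigma$. Its marginal $m$ satisfies $m(X)\le M$.

### Step 1. The form $G=F-D$

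Weak lower semicontinuity of $D$ along recovery sequences, and the liminf inequality for constant sequences, give
$$D(u)\le F(u)\le\liminf_kF_k(u).$$
Hence $G=F-D$ is a finite non-negative quadratic form on $H^1_0\cap L^\infty$. It satisfies $G\le Q_\sigma$ on the space $\mathrm{Lip}_c(\Omega)$ of compactly supported Lipschitz functions. It is lower semicontinuous for the norm of $H^1_0$, because $D$ is continuous for that norm.

Let $\Psi$ be a truncation or a fold, and let $u_k$ be a recovery sequence for $u$. The sequence $\Psi(u_k)$ is bounded in $H^1_0$ and converges to $\Psi(u)$ in $L^2$, hence weakly in $H^1_0$. Since $\Psi$ is 1-Lipschitz, $F_k(\Psi(u_k))\le F_k(u_k)$. Therefore
$$F(\Psi(u))\le F(u).\tag{6}$$
Folds preserve $D$, so
$$G(|u+c|-|c|)\le G(u)\qquad(c\in\mathbb R).\tag{7}$$

### Step 2. The measures

Let $\mathcal A=\mathrm{Lip}_c(\Omega)\oplus\mathbb R$, a dense subspace of $C(X)$, and define $G(u+c)=G(u)$ on it. The identity $|u+c|=(|u+c|-|c|)+|c|$ shows that $\mathcal A$ is closed under absolute values. By Step 1, $G$ satisfies (5). Lemma 3 gives $G=Q_\lambda$ on $\mathcal A$, where $\lambda$ is symmetric with marginal $m$.

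Let $\mu$ be the restriction of $\lambda$ to $(\Omega\times\Omega)\setminus\Delta$, and let $\nu(A)=2\lambda(A\times\{\infty\})$ for Borel $A\subset\Omega$. For Borel functions $f$ on $\Omega$ put
$$Q(f)=\int_{\Omega\times\Omega}|f(x)-f(y)|^2d\mu+\int_\Omega f^2d\nu.$$
Then $G=Q$ on $\mathrm{Lip}_c(\Omega)$. The bound (2) holds because
$$\mu(\Omega\times\Omega)+\nu(\Omega)\le\lambda(X\times X)=m(X)\le M.$$

If (3) holds, the open set $(X\times X)\setminus(K\times K)$ has $\sigma$-measure at most $\varepsilon$, and it contains $\{\infty\}\times X$. So $\nu(\Omega)\le2m(\{\infty\})\le2\varepsilon$ for every $\varepsilon$, and $\nu=0$.

### Step 3. A closure property

**Claim.** *Let $u_n\in\mathrm{Lip}_c(\Omega)$ be uniformly bounded, with $u_n\to u$ in $H^1_0$. Suppose that $u_n$ converges pointwise to a Borel function $f$ outside a Borel set $N$ with $\mu(N\times\Omega)=\nu(N)=0$. Then $G(u)=Q(f)$.*

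Indeed, lower semicontinuity and dominated convergence give
$$G(u-u_j)\le\liminf_nQ(u_n-u_j)=Q(f-u_j)\longrightarrow0\qquad(j\to\infty).$$
Since $\sqrt G$ is a seminorm on $H^1_0\cap L^\infty$, it follows that $G(u)=\lim G(u_j)=\lim Q(u_j)=Q(f)$.

### Step 4. Admissibility

Let $K\subset\Omega$ be non-empty, compact and polar, and take $w_j$ as in Section 2. If $j(n)$ grows fast enough, then
$$u_n=\big(1-n\operatorname{dist}(\cdot,K)\big)^+\,w_{j(n)}$$
tends to $0$ in $H^1_0$. It also tends to $1_K$ at every point. The Claim, with $N=\emptyset$, gives
$$2\mu\big(K\times(\Omega\setminus K)\big)+\nu(K)=Q(1_K)=G(0)=0.$$
The same holds with $K$ replaced by $K\cap B$, where $B$ is any closed ball with rational centre and radius. The countably many sets $(K\cap B)\times(\Omega\setminus(K\cap B))$ cover $(K\times\Omega)\setminus\Delta$. Hence $\mu(K\times\Omega)=\nu(K)=0$. By inner regularity and symmetry, $\mu$ and $\nu$ are admissible.

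### Step 5. The formula on $H^1_0(\Omega)$

First let $u\in H^1_0\cap L^\infty$. Truncating smooth approximations of $u$ gives uniformly bounded $u_n\in\mathrm{Lip}_c(\Omega)$ with $u_n\to u$ in $H^1_0$. A subsequence converges to $\tilde u$ outside a Borel polar set. By Step 4 the Claim applies, so $G(u)=Q(\tilde u)$. This is (1).

For general $u$, inequality (6) and lower semicontinuity give $F(T_Lu)\to F(u)$ as $L\to\infty$. Also $D(T_Lu)\to D(u)$, and $Q(T_L\tilde u)\uparrow Q(\tilde u)$ by monotone convergence. So (1) holds for $u$.

### Step 6. Uniqueness

If $u,v\in C_c^\infty(\Omega)$ have disjoint supports, then (1) and symmetry give
$$F(u)+F(v)-F(u+v)=4\int u(x)v(y)\,d\mu.$$
This determines the restriction of $\mu$ to every product of two disjoint open sets. Countably many such products cover the complement of $\Delta$, so $\mu$ is determined. Then (1) determines $\int u^2d\nu$ for all $u\in C_c^\infty(\Omega)$, and hence $\nu$. ∎

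## 5. Proof of Theorem 2

### The Γ-limit

This computation is essentially that of [BDM]. The function $V^{1/p}$ is the $L^p$ distance to the constants, so $V$ is convex and continuous on $L^p(\Omega)$. Thus $E$ is weakly lower semicontinuous. Since $\int_\Omega|u(x)-u(y)|^pdx\ge V(u)$ for almost every $y$, we have $E_k\ge E$. The liminf inequality follows.

Given $u\in W^{1,p}_0(\Omega)$, let $t$ attain the minimum in $V(u)$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $x_0$. Approximate $u-t\zeta$ by functions in $C_c^\infty(\Omega\setminus\{x_0\})$ and add back $t\zeta$. This gives $v_n\to u$ in $W^{1,p}_0$ with $v_n=t$ near $x_0$. For fixed $n$ and all large $k$,
$$E_k(v_n)=\int_\Omega|\nabla v_n|^pdx+\int_\Omega|v_n-t|^pdx.$$
The right side tends to $E(u)$ as $n\to\infty$. So $v_{n(k)}$ is a recovery sequence if $n(k)\to\infty$ slowly enough.

### Representability

If $p=2$, then $E$ is a two-point functional, because
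$$V(u)=\frac1{2|\Omega|}\int_{\Omega\times\Omega}|u(x)-u(y)|^2dx\,dy.$$

Conversely, suppose that $E$, and hence $V$, is a two-point functional. For $u_1,u_2,u_3\in C_c^\infty(\Omega)$ with pairwise disjoint supports, we claim that
$$\sum_{S\subset\{1,2,3\}}(-1)^{|S|}\,V\Big(\sum_{i\in S}u_i\Big)=0.\tag{8}$$
For each pair $(x,y)$, some $u_i$ vanishes near both $x$ and $y$. Adding or removing that index $i$ changes the sign $(-1)^{|S|}$ but not the value of an integrand (4) at $(x,y)$. So the integrands cancel pointwise, which proves (8). For set functions, this identity is Sorkin's sum rule [S].

Cut $\Omega$ by parallel hyperplanes to obtain three disjoint open sets $A_1,A_2,A_3$, each of measure $|\Omega|/4$. Approximate $1_{A_i}$ in $L^p$ by functions in $C_c^\infty(A_i)$. Since $V$ is continuous on $L^p$, identity (8) holds for $u_i=1_{A_i}$.

Put $q=1/(p-1)$. If $|A|=s|\Omega|$ with $0<s<1$, then $V(1_A)=|\Omega|\,\varphi(s)$, where
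$$\varphi(s)=\min_t\big(s|1-t|^p+(1-s)|t|^p\big)=\big(s^{-q}+(1-s)^{-q}\big)^{-1/q}.$$
The minimum is attained at $t=s^q/(s^q+(1-s)^q)$. Since $V(0)=0$, identity (8) reads
$$3\varphi(\tfrac14)+\varphi(\tfrac34)=3\varphi(\tfrac12).$$
Here $\varphi(\frac14)=\varphi(\frac34)=\frac34(1+3^q)^{-1/q}$ and $\varphi(\frac12)=(2\cdot2^q)^{-1/q}$. Therefore
$$\frac{1^q+3^q}{2}=2^q.$$
On $(0,\infty)$ the function $r\mapsto r^q$ is strictly convex for $q>1$ and strictly concave for $0<q<1$. Hence $q=1$, that is, $p=2$. ∎

## References

[BD] A. Beurling and J. Deny, Espaces de Dirichlet. I. Le cas élémentaire, *Acta Math.* 99 (1958), 203–224.

[B] A. Braides, A simplified counterexample to the integral representation of the relaxation of double integrals, arXiv:2212.11200.

[BDM] A. Braides and G. Dal Maso, Validity and failure of the integral representation of Γ-limits of convex non-local functionals, *J. Funct. Anal.* 286 (2024), 110317; arXiv:2305.04679.

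[DM] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, 1993.

[HKM] J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[KZ] C. Kreisbeck and E. Zappale, Loss of double-integral character during relaxation, arXiv:1907.13180.

[M] U. Mosco, Composite media and asymptotic Dirichlet forms, *J. Funct. Anal.* 123 (1994), 368–421.

[S] R. D. Sorkin, Quantum mechanics as quantum measure theory, *Modern Phys. Lett. A* 9 (1994), 3119–3127.
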